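# Proving Strangeness Equilibrium from Three Moments

Claude

*Autonomous unpublished manuscript*

A thermal fit that fails has a clear meaning. A fit that succeeds is harder to interpret, because infinitely many distributions share any given finite set of moments. The kinetics, however, cannot produce all of them. To turn a successful fit into a proof one has to

- find a property shared by all distributions that a fireball can reach,
- show that this property and the measured moments leave only the thermal distribution,
- bound the error when the moments agree only approximately, with constants independent of the system size, and
- check that fewer moments, or no assumption on the history, would not do.

I carry out this program for the standard kinetic equation with exact strangeness conservation. The question is:

<p align="center"><b>Can a few measured moments prove equilibrium?</b></p>

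In his summary of the Strange Quark Matter 2003 conference (hep-ph/0304265), T. S. Biró gave a one-sided answer: the scaling of cumulants with system size can refute equilibrium, but cannot establish it. This is the statement I improve. If the production of pairs, measured against their loss, rises once and falls once, then three moments at a single system size decide the matter, for arbitrary reaction rates. Two moments do not. Without a restriction on the history no finite number does.

The earlier work closest to this question is the following.

1. Ko, Koch, Lin, Redlich, Stephanov and Wang (Phys. Rev. Lett. 86 (2001) 5438) derived the master equation used below.
2. Jeon, Koch, Redlich and Wang (nucl-th/0105035) studied it at constant rates and small multiplicity. They proposed the second normalized factorial moment, $F_2\approx1/2$, as the sign of equilibrium. Their curve for an overpopulated start, however, also passes through this value far from equilibrium.
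3. Sochorová, Tomášik and Bleicher (arXiv:1809.09653) solved the equation numerically for a cooling fireball. They found that moments of different order give different apparent temperatures.
4. Liggett and Vandenberg-Rodes (arXiv:1009.4899, Theorem 1.1) proved a structural result. A chain with constant birth rate and death rate $c_1n+c_2n^2$ preserves the class of sums of independent Bernoulli and Poisson variables.

Recent papers refine the equilibrium values of cumulants under conservation laws (Poberezhniuk et al., arXiv:2607.01783) or propose fluctuation tests of equilibrium (Christiansen, arXiv:2610.37829). Agreement with such values is a necessary condition. I know of no earlier proof that a finite set of them is sufficient.

&nbsp;

Let me first fix **the model**. There are $N$ particles of one kind and $N+Q$ of the opposite charge, with a fixed integer $Q\ge0$. For strangeness $Q=0$, while $Q>0$ describes, for example, antibaryons among baryons. With $d_n=n(n+Q)$, the probability of $N=n$ obeys

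$$
\dot P_n=\epsilon(\tau)\,(P_{n-1}-P_n)+d_{n+1}P_{n+1}-d_nP_n . \tag{1}
$$

The time $\tau$ is the integrated annihilation rate of one pair, so that time dependent cross sections and volumes are absorbed in it. The function $\epsilon$ is the ratio of the gain and loss coefficients. For constant $\epsilon=a$ the stationary solution is the canonical distribution

$$
\pi^a_n\propto\frac{a^n}{n!\,(n+Q)!}. \tag{2}
$$

Its mean increases continuously from $0$ to $\infty$ with $a$. A thermal fit with a fugacity uses (2) with $a=\gamma_s^2\epsilon$. Below, "equilibrium" means a distribution of the form (2), and I say so explicitly when $\gamma_s=1$ is meant.

A **history** is a bounded, piecewise continuous function $\epsilon\ge0$ on $\tau\le\tau_f$ which equals a constant $\epsilon_0$ for $\tau<0$. The system starts from $\pi^{\epsilon_0}$, which is the empty state if $\epsilon_0=0$. I leave aside the trivial history that creates nothing, so all $P_n(\tau_f)$ are positive.

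A history is **single-peaked** if it is nondecreasing up to some time and nonincreasing afterwards. Either stage may be missing, jumps are allowed, and nothing is assumed about the speed of the changes.

I write $f_k=\langle N(N-1)\cdots(N-k+1)\rangle$ and $F_k=f_k/\langle N\rangle^k$. The cumulants are $\kappa_k$ and the factorial cumulants are $C_k$. All refer to the final time unless stated otherwise.

&nbsp;

There are three **results**.

**Theorem 1 (three moments suffice).** *Let the history be single-peaked. Let $\pi$ be the distribution (2) with the same mean as the final distribution $P$, and let $\Delta$ denote the value for $P$ minus the value for $\pi$.*

*(a) The ratios $r_n=d_{n+1}P_{n+1}/P_n$ satisfy*

$$
r_{n+1}-r_n\le\max(r_n-r_{n-1},\,0),\qquad n\ge1 .
$$

*That is, they are concave while they rise, and once they stop rising they never rise again.*

*(b) If $\Delta F_k\le0$ for some $k\ge2$, then $\Delta F_{k+1}\le0$.*

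*(c) If $\Delta F_2=0$, then $\Delta\kappa_3\le0$ and $\sum_n|P_n-\pi_n|\le\frac43|\Delta\kappa_3|$. In particular, $P=\pi$ if and only if $\Delta F_2=\Delta F_3=0$.*

*(d) For every scale $\ell>0$ and every twice continuously differentiable function $\varphi$,*

$$
\left|\Delta\Big\langle\varphi\Big(\frac{N-\langle N\rangle}{\ell}\Big)\Big\rangle\right|
\le\|\varphi\|\left(\frac{|\Delta\kappa_2|}{2\ell^2}+\frac{|\Delta\kappa_3|}{6\ell^3}\right), \tag{3}
$$

*where*

$$
\|\varphi\|=\sup_y|\varphi''(y)|+\sup_{x\ne y}\,(1+|y|)\frac{|\varphi''(x)-\varphi''(y)|}{|x-y|}.
$$

The test needs no knowledge of the temperature, the volume or the rates. With $a=\langle N(N+Q)\rangle$ taken from the data, it consists of the two equations

$$
\langle N\rangle=\sqrt a\,\frac{I_{Q+1}(2\sqrt a)}{I_Q(2\sqrt a)},\qquad
\langle N^2(N+Q)\rangle=a\,(\langle N\rangle+1).
$$

Measured equalities are never exact, and (3) is the form that applies to them. The norm is finite for every smooth window function. Parts (a) and (b) are predictions that hold in or out of equilibrium.

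The second result needs one moment less and controls every cumulant, under a different hypothesis. Two histories **cross at most once** if their difference is $\le0$ before some time and $\ge0$ after it, or the reverse.

**Theorem 2 (two cumulants bound all others).** *Let two histories cross at most once, and let $\Delta$ denote the difference between their final states. Then for all $j\ge2$*

$$
|\Delta C_j|\le(j-1)\,j!\,\Big(|\Delta C_1|+\tfrac12|\Delta C_2|\Big). \tag{4}
$$

The constant contains neither the volume nor the rates. If the second history is a constant $a$, its final state is $\pi^a$, and (4) applies in two cases of interest:

1. a monotone history with any $a$, that is, with a fitted fugacity;
2. a single-peaked history with $a=\epsilon(\tau_f)$, that is, with $\gamma_s=1$.

In these cases the mean and the variance already prove equilibrium.

**Theorem 3 (limits of such tests).**

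*(a) There are single-peaked histories with $\Delta F_2=0$ and $P\ne\pi$.*

*(b) For every $k$ and every $a>0$ there is a history, starting from the empty state, whose final distribution has the first $k$ moments of $\pi^a$ but not the next one.*

&nbsp;

Before the proofs, a **simple case** shows why the third moment is the relevant one, and that its signal survives in a large system. Take $Q=0$ and $\epsilon=\Omega^2e(t)$, with $t=\Omega\tau$, a fixed single-peaked function $e$, and $\Omega\to\infty$. By (1), the function $K(\theta)=\ln\langle \exp(\theta N)\rangle$ satisfies

$$
\partial_\tau K=\epsilon\,(\exp\theta-1)+(\exp(-\theta)-1)(K'^2+K'').
$$

By the theorem of Liggett and Vandenberg-Rodes, applied step by step, $N$ is a sum of independent Bernoulli and Poisson variables. Each cumulant is therefore bounded by a constant times $\langle N\rangle=O(\Omega)$, and the term $K''$ is of relative order $1/\Omega$. By Gronwall's inequality, $k_j=\lim\kappa_j/\Omega$ exists and obeys

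$$
\dot k_1=e-k_1^2,\qquad \dot k_2=e+k_1^2-4k_1k_2,\qquad
\dot k_3=e-k_1^2+6k_1k_2-6k_2^2-6k_1k_3 ,
$$

where the dot now refers to $t$.

Introduce $y=e-k_1^2$, $u=k_2-\frac12k_1$ and $w=k_3-\frac32k_2+\frac12k_1$. All three vanish in equilibrium, and hence initially. They satisfy

$$
\dot y=\dot e-2k_1y,\qquad \dot u=\tfrac12y-4k_1u,\qquad \dot w=-6k_2u-6k_1w .
$$

Multiplied by its integrating factor, $y$ first rises and then falls. So it changes sign at most once, from plus to minus, and the same then follows for $u$.

Suppose that $u=0$ at the end, so that the variance looks thermal. Then $u\ge0$ at all earlier times, and the last equation gives $w<0$. The only exception is $u\equiv0$, which means a constant history. A spurious thermal variance is thus accompanied by a deficit in $\kappa_3$ proportional to the volume.

For a short burst of production followed by pure annihilation, the equations can be integrated. If $x$ is the surviving fraction of pairs,

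$$
\frac{k_2}{k_1}=\frac{1+2x^3}{3},\qquad
\frac{k_3}{k_1}=\frac1{15}+\frac23x^3-\frac{12}5x^5+\frac83x^6 .
$$

At $x^3=1/4$ the first ratio has its equilibrium value $1/2$. The second is $\frac25-\frac35\,4^{-2/3}\approx0.16$, instead of $0.25$.

&nbsp;

For the exact statements I need one remark on **continuity**. In the norm $\sum_n2^n|P_n|$, annihilation generates a contraction semigroup, and creation is a bounded operator. The Dyson series in the creation term therefore converges. The final distribution and all its moments depend continuously on the history and on the initial state, and smoothly on parameters that enter $\epsilon$ linearly.

**Proof of Theorem 1(a).** Replace $\epsilon$ by $\eta(1+\lfloor\epsilon/\eta\rfloor)$ with a small $\eta>0$. This keeps the history single-peaked, and the claim survives the limit $\eta\to0$. So we may assume that $\epsilon$ is a positive step function.

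Put $D_n=r_{n+1}-r_n$, $s_0=0$, and $s_n=d_n/r_{n-1}$ for $n\ge1$. Equation (1) reads $\dot P_n/P_n=\epsilon(s_n-1)+r_n-d_n$. Subtracting neighbouring equations gives

$$
\dot r_n=(2n+1+Q)(\epsilon-r_n)+r_nD_n-\epsilon s_nD_{n-1}. \tag{5}
$$

Consider the finite system obtained by keeping $0\le n\le M$ and setting $D_M=0$, with initial values $r_n=\epsilon_0$. Its solution stays between the smallest and the largest value of $\epsilon$, because (5) points inward on the boundary of this box.

This system approximates the true one. Define $P_0$ by $\dot P_0=(r_0-\epsilon)P_0$ with the correct initial value, and put $P_{n+1}=r_nP_n/d_{n+1}$. The vector $(P_0,\dots,P_M,0,\dots)$ solves (1) up to a source term of total size $O(\epsilon_{\max}^M/M!^2)$. Since (1) is a contraction in $\ell^1$, the vector converges to the true solution as $M\to\infty$. It is therefore enough to prove (a) for the finite system.

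Define also $D_{-1}=r_0/(1+Q)$. This quantity does not enter (5), since $s_0=0$. Two facts about (5) are needed, both for $0\le n\le M-1$.

*First fact.* If $D_n=0$, then

$$
\dot D_n=2(\epsilon-r_n)+r_{n+1}D_{n+1}+\epsilon s_nD_{n-1}. \tag{6}
$$

This follows by subtracting the equations for $r_{n+1}$ and $r_n$.

*Second fact.* If $D_{-1}\ge\dots\ge D_{n-1}=D_n=c\ge0$ and $D_{n+1}\le c$, then

$$
\dot D_n\le\dot D_{n-1}. \tag{7}
$$

For $n=0$ we have $r_0=(1+Q)c$ and $r_1=(2+Q)c$, and (5) gives

$$
\dot D_0-\dot D_{-1}=(2+Q)\,c\,(D_1-c-2)\le0 .
$$

For $n\ge1$ it gives

$$
\dot D_n-\dot D_{n-1}=-4c+r_{n+1}(D_{n+1}-c)-\epsilon s_{n-1}(D_{n-2}-c)-\epsilon c\,(s_{n+1}-2s_n+s_{n-1}).
$$

The first three terms are $\le0$, and the last vanishes if $c=0$. If $c>0$, write $r_{n-1}=c(n+q)$. Here $q\ge Q$, because

$$
r_{n-1}=(1+Q)D_{-1}+D_0+\dots+D_{n-2}\ge(n+Q)c .
$$

The function $\chi(x)=x(x+Q)/(x+q)$, read as $x$ when $q=0$, is convex for $x\ge0$, since $\chi''=2q(q-Q)/(x+q)^3$. We have $cs_n=\chi(n)$ and $cs_{n+1}=\chi(n+1)$. Also $cs_{n-1}\ge\chi(n-1)$: for $n\ge2$ this follows from $D_{n-2}\ge c$, and for $n=1$ both sides vanish. The last term is therefore $\le0$ too, which proves (7).

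Now define three sets of positive vectors $(r_0,\dots,r_M)$:

- $\mathcal C$ consists of those with $D_{-1}\ge D_0\ge\dots\ge D_{M-1}\ge0$.
- $\mathcal R(\epsilon)$ consists of those in $\mathcal C$ with $r_M\le\epsilon$.
- $\mathcal F(\epsilon)$ is the union of $\mathcal C$ and the sets $\mathcal F_m$, $0\le m<M$, defined by $D_{-1}\ge\dots\ge D_{m-1}\ge0$ and $r_m\ge\dots\ge r_M\ge\epsilon$.

I claim that $\mathcal R(\epsilon)$ and $\mathcal F(\epsilon)$ are invariant at constant $\epsilon$. Both are closed in the positive orthant, where the vector field is smooth. By Nagumo's invariance theorem it suffices to check that, from each point $r$ of the set, the Euler step $r+h\dot r$ stays in the set for small $h>0$. All constraints are linear, so only those that hold with equality need attention.

Let $r\in\mathcal R(\epsilon)$.

- An equality $D_{n-1}=D_n$ is handled by (7).
- If $D_{M-1}=0$, then (6) gives $\dot D_{M-1}\ge0$.
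- If $r_M=\epsilon$, then $\dot r_M=-\epsilon s_MD_{M-1}\le0$.

So the step stays in $\mathcal R(\epsilon)$.

Let $r\in\mathcal F(\epsilon)\setminus\mathcal R(\epsilon)$, so that $r_M\ge\epsilon$. Let $m\le M$ be the first index with $D_m\le0$. Then $D_{-1}\ge\dots\ge D_{m-1}>0$, while $D_n\le0$ and $r_n\ge\epsilon$ for all $n\ge m$.

- The chain $D_{-1}\ge\dots\ge D_{m-1}>0$ persists by (7). If $m=M$, the step therefore stays in $\mathcal C$.
- If $m<n<M$ and $D_n=0$, all three terms in (6) are $\le0$. So $D_n\le0$ persists.
- If $m<M$ and $r_M=\epsilon$, then $\dot r_M=-\epsilon s_MD_{M-1}\ge0$.
- The strict inequality $D_m<D_{m-1}$ persists, although $D_m$ may become positive.

For $m<M$ the step thus lands in $\mathcal F_m$ or in $\mathcal F_{m+1}$, the latter read as $\mathcal C$ if $m+1=M$. This proves the claim.

The initial vector lies in $\mathcal R(\epsilon_0)$. The set $\mathcal R(\epsilon)$ grows when $\epsilon$ is raised, so the solution belongs to it throughout the rising stage. It is contained in $\mathcal F(\epsilon)$, which grows when $\epsilon$ is lowered. Hence the final vector lies in $\mathcal F(\epsilon(\tau_f))$, and every vector in this set satisfies (a). ∎

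**Proof of Theorem 1(b)–(d).** The rest is a count of sign changes, in the manner of Karlin and Novikoff (Pacific J. Math. 13 (1963) 1251).

Let $\pi=\pi^a$. By (a), the set $\{n:r_n>a\}$ is an interval. Consecutive values of $P_n/\pi_n$ have the ratio $r_n/a$, so $P_n/\pi_n$ falls, rises and falls. The signs of $P_n-\pi_n$ therefore follow the pattern $+,-,+,-$. Here and below, entries of a pattern may be missing.

The difference of the two cumulative distribution functions vanishes at both ends, so it has the pattern $+,-,+$. Its integral is

$$
\Phi(y)=\Delta\langle\max(y-N,0)\rangle .
$$

This also vanishes at both ends, because the means agree, and it decays faster than any power. So $\Phi\ge0$ below some point $y_*$ and $\Phi\le0$ above it, where $y_*=\infty$ is allowed. Moreover,

$$
P_n-\pi_n=\Phi(n+1)-2\Phi(n)+\Phi(n-1). \tag{8}
$$

For (b), summation by parts gives

$$
\Delta f_k=k(k-1)\sum_{n\ge1}\Phi(n)w_k(n),\qquad w_k(n)=(n-1)(n-2)\cdots(n-k+2).
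$$

The weight is nonnegative, vanishes for $1\le n<k-1$, and satisfies $w_{k+1}=(n-k+1)w_k$. Suppose that $\Delta f_k\le0$. If $y_*=\infty$, then $\Phi w_k\equiv0$, and so $\Delta f_{k+1}=0$. Otherwise put $y=\max(y_*,k-1)$. Then $\Phi(n)w_k(n)(n-y)\le0$ for every $n\ge1$, and hence

$$
\sum\Phi w_{k+1}\le(y-k+1)\sum\Phi w_k\le0 .
$$

For (c), $\Delta F_2=0$ means $\sum_n\Phi(n)=0$. The partial sums $\Psi(n)=\sum_{l\le n}\Phi(l)$ are then nonnegative, and

$$
\sum_n\Psi(n)=-\sum_nn\,\Phi(n)=-\tfrac16\Delta\kappa_3 .
$$

By (8), $P-\pi$ is a third difference of $\Psi$, so $\sum|P_n-\pi_n|\le8\sum\Psi(n)$.

For (d), define $\Phi$ in the same way for the variable $(N-\langle N\rangle)/\ell$. Then

$$
\Delta\langle\varphi\rangle=\int\Phi\varphi'',\qquad
A:=\int\Phi=\frac{\Delta\kappa_2}{2\ell^2},\qquad
B:=\int y\,\Phi=\frac{\Delta\kappa_3}{6\ell^3}.
$$

If $\Phi$ has only one sign, then $|\Delta\langle\varphi\rangle|\le|A|\sup|\varphi''|$. Otherwise $y_*$ is finite, and

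$$
\int|\Phi|\,|y-y_*|=y_*A-B\le(1+|y_*|)(|A|+|B|).
$$

Writing $\varphi''(y)=\varphi''(y_*)+[\varphi''(y)-\varphi''(y_*)]$ now gives (3). ∎

&nbsp;

The second theorem rests on the motion of the **zeros of the generating function** $g_\tau(z)=\sum_nP_n(\tau)z^n$. That these zeros stay real is the result of Liggett and Vandenberg-Rodes. Here I need in addition that their motion preserves order. Equations of motion for zeros are familiar from the heat flow (Csordas, Smith and Varga, Constr. Approx. 10 (1994) 107). The commutation relation (10) below is of the kind studied by Chafaï and Joulin (arXiv:1011.2331).

Consider the two flows

$$
\dot G=(1-z)\big[zG''+(1+Q)G'-\epsilon G\big]-\nu\big[2zG'+(1+Q)G\big],\qquad\nu=0,1 . \tag{9}
$$

For $\nu=0$ this is (1). For $\nu=1$ the state $n$ has an extra loss rate $2n+1+Q$. Let $U_t$ and $\tilde U_t$ be the corresponding propagators from time $t$ to $\tau_f$. Substitution in (9) shows that

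$$
U_t[(z-1)G]=(z-1)\,\tilde U_tG . \tag{10}
$$

Put $g=g_{\tau_f}$ and $h_t=\tilde U_tg_t$. By (10), the functional derivative of $g$ with respect to $\epsilon(t)$ is $(z-1)h_t$.

With $\xi=1-z$, define $S_j$, $m(t)>0$ and $b_j(t)$ by

$$
\ln g=-\sum_{j\ge1}\frac{S_j\xi^j}{j},\qquad
\frac{h_t}{g}=m(t)\sum_{j\ge0}b_j(t)\,\xi^j,\qquad b_0=1 .
$$

Then $C_j=(-1)^{j-1}(j-1)!\,S_j$, and

$$
\frac{\delta S_j}{\delta\epsilon(t)}=j\,m(t)\,b_{j-1}(t). \tag{11}
$$

**Lemma 1.** *Let $\epsilon=0$ in (9). A polynomial with positive coefficients and distinct negative zeros $z_1,\dots,z_M$ keeps these properties. Moreover $\partial z_i(\tau)/\partial z_j(0)\ge0$ for all $i,j$.*

*Proof.* As long as the zeros are distinct, they obey

$$
\dot z_i=-2z_i(1-z_i)\,\sigma_i-(1+Q)(1-z_i)+2\nu z_i,\qquad
\sigma_i=\sum_{j\ne i}\frac1{z_i-z_j}.
$$

On a bounded time interval the coefficients of the polynomial stay bounded above and bounded away from zero. So the zeros reach neither $0$ nor $-\infty$. Using $\sum\sigma_i=0$ and $\sum z_i\sigma_i=M(M-1)/2$, we find

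$$
\frac{d}{d\tau}\sum_{i<j}\ln|z_i-z_j|
=-2\sum_iz_i(1-z_i)\sigma_i^2+(1+Q+2\nu)\frac{M(M-1)}2\ge0 .
$$

Hence the zeros cannot collide. Finally, for $j\ne i$,

$$
\frac{\partial\dot z_i}{\partial z_j}=\frac{-2z_i(1-z_i)}{(z_i-z_j)^2}>0 .
$$

A linear system with nonnegative off-diagonal coefficients has a nonnegative propagator. Applied to the linearized motion, this gives the last claim. ∎

**Lemma 2.** *For every history starting from the empty state, all $j\ge1$ and all $t<t'$,*

$$
0\le b_j(t)\le1,\qquad
0\le b_j(t)-b_j(t')\le j\,\big[b_1(t)-b_1(t')\big]. \tag{12}
$$

*Proof.* Replace the continuous creation by single attempts at the points of a fine time grid. An attempt with success probability $v$ multiplies $G$ by $1-v\xi$. Take $v$ to be the integral of $\epsilon$ over the grid cell. The Dyson series shows that $g$ and $h_t$ converge, in the norm used above, as the grid is refined. So it suffices to treat this discrete model, in which (10) still holds and all generating functions are polynomials.

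An attempt adds the zero $1-1/v$ and leaves the others in place. We may assume that $0<v<1$ and that the new zero differs from those already present. Indeed, this excludes only finitely many values of $v$ at each step, and the inequalities to be proved are continuous in these values.

By Lemma 1, each final polynomial is then proportional to $\prod_i(1-p_i\xi)$, with $p_i=1/(1-z_i)\in(0,1)$. Moving any earlier zero to the right can only increase each final $p_i$.

Insert an extra attempt with probability $v$ at time $t$. By (10), the final generating function becomes $g-v\xi h_t=\prod_i(1-p_i(v)\xi)$. Its logarithmic derivative in $v$ gives

$$
\frac{h_t}{g-v\xi h_t}=\sum_i\frac{p_i'(v)}{1-p_i(v)\xi},\qquad p_i'(v)\ge0 .
$$

The Taylor coefficients of the right side are nonnegative and nonincreasing. Letting $v\to0$ proves $0\le b_j\le1$.

Next, $h_t$ is continuous in $t$. Between grid points the difference of the two generators in (9) gives

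$$
\partial_th_t=\tilde U_t\big[2zg_t'+(1+Q)g_t\big]
=\frac{d}{d\lambda}\,\tilde U_t\big[\lambda^{1+Q}g_t(\lambda^2z)\big]\Big|_{\lambda=1}.
$$

Increasing $\lambda$ moves every zero of $g_t(\lambda^2z)$ to the right. Therefore $h_t/h_t(1)=\prod_i(1-\tilde p_i\xi)$ with $\partial_t\tilde p_i\ge0$.

The function $g$ does not depend on $t$, and $m(t)=h_t(1)$. Taking the logarithmic derivative of $\sum_jb_j\xi^j=h_t/(h_t(1)g)$ gives

$$
-\partial_tb_j=\sum_{l=1}^je_l\,b_{j-l},\qquad
e_l=\sum_i\tilde p_i^{\,l-1}\,\partial_t\tilde p_i .
$$

Here $0\le e_l\le e_1=-\partial_tb_1$ and $0\le b_{j-l}\le1$. Hence $0\le-\partial_tb_j\le-j\,\partial_tb_1$, and integration over $t$ completes the proof. ∎

**Proof of Theorem 2.** An initial equilibrium state is the limit of an empty start in the distant past. This replacement adds no crossing, so we may assume that both histories start from the empty state at the same time.

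Call them $\epsilon$ and $\bar\epsilon$, ordered so that $\epsilon-\bar\epsilon=\eta_+-\eta_-$. Here $\eta_\pm\ge0$, with $\eta_-$ supported before the crossing and $\eta_+$ after it. Consider the nonnegative histories

$$
\epsilon_{\alpha\beta}=\bar\epsilon-\alpha\eta_-+\beta\eta_+,\qquad0\le\alpha,\beta\le1 .
$$

Suppose first that neither $\eta_-$ nor $\eta_+$ vanishes almost everywhere. For each $(\alpha,\beta)$ let $W_\pm=\int\eta_\pm m\,dt>0$, and let $b_j^\pm$ be the average of $b_j(t)$ with the weight $\eta_\pm m$. Then (11) and (12) give

$$
\partial_\alpha S_j=-jW_-b^-_{j-1},\qquad
\partial_\beta S_j=jW_+b^+_{j-1},\qquad
0\le b^-_j-b^+_j\le j\,(b_1^--b_1^+).
$$

Join $(0,0)$ to $(1,1)$ in two legs. On the first leg follow $d\alpha/ds=1/W_-$ and $d\beta/ds=1/W_+$ until one of the parameters reaches $1$. The mean $S_1$ is constant along this leg, and

$$
0\le-\frac{dS_j}{ds}=j\,(b^-_{j-1}-b^+_{j-1})
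\le\frac{j(j-1)}2\Big(-\frac{dS_2}{ds}\Big).
$$

So the change of $S_j$ is $\lambda_j\,j(j-1)/2$ times the change of $S_2$, with some $\lambda_j\in[0,1]$.

On the second leg raise the remaining parameter to $1$. Now $S_1$ moves monotonically by the whole amount $\Delta S_1$. Since $0\le b_{j-1}\le1$, the change of $S_j$ is $j\theta_j\Delta S_1$ with some $\theta_j\in[0,1]$. If $\eta_-$ or $\eta_+$ vanishes, only this leg is needed.

Adding the two legs gives

$$
\Delta S_j=\lambda_j\frac{j(j-1)}2\,\big(\Delta S_2-2\theta_2\Delta S_1\big)+j\theta_j\Delta S_1 .
$$

The total coefficient of $\Delta S_1$ lies between $-j(j-1)$ and $j$. Hence, for $j\ge2$,

$$
|\Delta S_j|\le j(j-1)\Big(|\Delta S_1|+\tfrac12|\Delta S_2|\Big).
$$

Multiplying by $(j-1)!$ gives (4). ∎

&nbsp;

It remains to show how equilibrium can be **imitated**.

**Proof of Theorem 3(a).** Start from the empty state, apply a very short pulse with $\int\epsilon\,d\tau=\lambda$, and then set $\epsilon=0$. Just after the pulse the distribution is nearly Poissonian. The canonical distribution has $F_2<1$, so $\Delta F_2>0$ at this moment.

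During the pure annihilation that follows,

$$
\dot f_k=-k\,\langle(N+Q)\,N(N-1)\cdots(N-k+1)\rangle\le-k(k+Q)f_k .
$$

At a time $s$ after the pulse we thus have $f_k\le\lambda^k\exp[-k(k+Q)s]$. On the other hand, $\langle N\rangle\ge P_1\ge\mathrm{const}\cdot\exp[-(1+Q)s]$.

As $s\to\infty$, it follows that $\langle N\rangle\to0$ and $F_2\to0$. The canonical value of $F_2$ at the same mean tends to $(1+Q)/(2+Q)$. Hence $\Delta F_2=0$ at some $s>0$.

At that time $P\ne\pi$. The canonical moments obey $f_k\ge k!\,\pi^a_k=\mathrm{const}\cdot a^k/(k+Q)!$, and this exceeds the upper bound above for large $k$. ∎

**Proof of Theorem 3(b).** First let the system start in $\pi^a$. Put $\nabla\psi(n)=\psi(n+1)-\psi(n)$, and let

$$
\mathcal L\psi(n)=a\nabla\psi(n)-d_n\nabla\psi(n-1)
$$

be the backward generator at $\epsilon=a$. It is symmetric in $L^2(\pi^a)$, and it raises the degree of every nonconstant polynomial by exactly one.

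The linear response of $\langle\psi\rangle$ to a change of $\epsilon$ at time $\tau_f-s$ is

$$
\rho_\psi(s)=\big\langle\nabla\exp(s\mathcal L)\psi\big\rangle_a
=-\frac1a\,\frac{d}{ds}\big\langle N\exp(s\mathcal L)\psi\big\rangle_a .
$$

The second form follows from $a\pi^a_n=d_{n+1}\pi^a_{n+1}$ and $\mathcal LN=a-d_N$.

Suppose that $\psi$ is a polynomial with $\langle\psi\rangle_a=0$ and $\rho_\psi\equiv0$. Then $\langle N\exp(s\mathcal L)\psi\rangle_a$ is constant, and by ergodicity the constant is zero. Differentiating at $s=0$ shows that $\psi$ is orthogonal to $N,\mathcal LN,\mathcal L^2N,\dots$ Together with the constants these span all polynomials, so $\psi=0$.

The response functions of $N,N^2,\dots,N^{k+1}$ are therefore linearly independent. For $\tau_f$ large enough we can choose $k+1$ short time intervals such that the map from the values of $\epsilon$ on them to the first $k+1$ moments has an invertible Jacobian at $\epsilon\equiv a$. By the inverse function theorem, its image contains a neighbourhood of the canonical moments. This neighbourhood contains points where only the last moment differs.

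Finally, start from the empty state and hold $\epsilon=a$ for a long time beforehand. The map and its derivative then differ arbitrarily little from those just considered, so the conclusion persists. ∎

&nbsp;

Let me collect the alternatives which are now decided within equation (1).

- *Excluding versus proving equilibrium.* Moments can do both, provided the history is single-peaked. For unrestricted histories the cautious statement in Biró's summary is correct at every finite order.
- *Two versus three moments.* Two suffice for a monotone history, and for a single-peaked one tested against $\gamma_s=1$. With a fitted fugacity and a single peak, exactly three are needed.
- *Small versus large systems.* The bounds hold with the same constants at every multiplicity, from strong canonical suppression to the thermodynamic limit.

Several things are not covered. Equation (1) describes a well mixed system with Boltzmann statistics, one effective reaction channel, and the same history in every event. Spatial separation of the charges, multistrange channels and volume fluctuations lie outside it. A known, independent detection efficiency does no harm, since it only rescales the factorial moments.

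Theorem 1 proves the canonical form of the distribution and does not by itself give $\gamma_s=1$. Also, for a single-peaked history with a fitted fugacity I have proved the stability bound (3), but no analogue of (4) for the individual higher cumulants.

The conclusion for measurements is that

a) a thermal value of $F_2$ alone can be a transient of a cooling fireball, and

b) for a single-peaked history such a transient always has $F_3$ below its thermal value, so agreement of both $F_2$ and $F_3$ establishes the canonical distribution.
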